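# Trivialization of spherical spin glasses by comparison with a quadratic polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belius, Černý, Nakajima and Schmidt proved that a mixed spherical spin glass whose external field satisfies $h^2>\xi''(1)-\xi'(1)$ has, with high probability, only two critical points. They also found the energy, overlap, radial derivative and top Hessian eigenvalue at the maximum. We give a short proof of the full theorem that needs no asymptotics for random determinants. We compare the Kac–Rice formula of the model with that of a random quadratic polynomial, which has at most $2N$ critical points on the sphere.

## 1. Introduction

Let $\xi(x)=\sum_{p\ge1}\beta_p^2x^p$ have radius of convergence greater than $1$, with $\beta_p\neq0$ for some $p\ge2$. Let $S$ be the unit sphere in $\mathbb R^N$, where $N\ge3$. Let $H_N$ be the smooth centered Gaussian field, defined near the closed unit ball, with covariance
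$$\mathbb E H_N(\sigma)H_N(\sigma')=N\xi(\sigma\cdot\sigma').$$
For $h\ge0$ and a deterministic $u\in S$, set
$$f(\sigma)=N^{-1}H_N(\sigma)+h\,u\cdot\sigma .$$
In the notation of [1], $f=H_N^h/N$. Let $\mathcal N$ be the number of critical points of $f$ on $S$, and put
$$a=\xi'(1),\qquad b=\xi''(1),\qquad A=a+h^2,\qquad r_*=\frac{A+b}{\sqrt A}.$$
We write $\nabla_{\rm sp}$ and $\nabla^2_{\rm sp}$ for the spherical gradient and Hessian.

**Theorem 1.** *Suppose $h^2>\xi''(1)-\xi'(1)$, that is, $A>b$. For every $\varepsilon>0$ there are $C,c>0$, depending only on $\xi,h,\varepsilon$, such that the following hold with probability at least $1-Ce^{-cN}$.*

1. *The only critical points of $f$ on $S$ are one maximum $\sigma^*$ and one minimum.*
2. *The four numbers*
$$f(\sigma^*),\qquad u\cdot\sigma^*,\qquad \sigma^*\cdot\nabla f(\sigma^*),\qquad \lambda_{\max}\big(\nabla^2_{\rm sp}f(\sigma^*)\big)$$
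*are within $\varepsilon$ of $\sqrt A$, $\ h/\sqrt A$, $\ r_*$ and $2\sqrt b-r_*$, respectively.*

*Moreover, $2\le\mathbb E\mathcal N\le2+Ce^{-cN}$.*

This is the main theorem of [1] (Theorem 1.1), together with Theorem 1.2(i) there, with exponential rates added. In [1] the Hessian limit is printed without the factor $1/N$, but the normalized statement above is the one proved there. Pure models and the case $h=0$ are included and need no separate treatment.

### Previous proofs

Fyodorov and Le Doussal [2] exhibited trivialization for the quadratic model. Fyodorov [3] obtained $\mathbb E\mathcal N\to2$ for pure models with a Gaussian external field. Chen and Sen [4] derived the limiting energy from the Parisi formula.

The proof in [1] expresses the Kac–Rice determinant through the one-point density of the Gaussian Orthogonal Ensemble (GOE). It finds sharp asymptotics for this density from Hermite and Airy asymptotics. It then solves a two-variable optimization problem and evaluates the Laplace prefactor exactly, obtaining the constant $2$. The Hessian statement needs a further second-moment estimate for determinants. Xu and Zeng [5] follow this strategy for Euclidean models.

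Huang and Sellke [6] found a route that avoids the exact prefactor. It proves a stronger form of trivialization, for nondegenerate multi-species models. It uses exponential-order determinant asymptotics, a variational problem, a theorem on approximate critical points, and a recursion on shrinking bands. These are the only two proofs for mixed models that I know of.

### What is new

The contribution of this paper is the proof, which uses none of that machinery. It has four steps.

1. The condition $A\ge b$ says exactly that some *quadratic* mixture has first two derivatives $A$ and $b$ at $1$. A quadratic model has at most $2N$ critical points (Lemma 2).
2. The same bound for nearby quadratic models forces the radial derivative at critical points to be close to $\pm r_*$ (Lemma 3).
3. The inequality $t\le e^{t-1}$ transfers these facts to the general model, losing only a constant factor (Lemma 4).
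4. Since $r_*>2\sqrt b$, there are no saddles. A Morse function on $S$ without saddles has two critical points.

The only random matrix input is the location of the edge of the GOE spectrum. Section 4 shows that the same comparison also gives the remaining result of [1], the annealed complexity below the threshold.

Several ingredients are old. The Kac–Rice setup follows [1, 3, 7]. Fyodorov [3] observed that, for centered isotropic fields, $\mathbb E\mathcal N$ depends on the covariance only through $b/a$. The bound $2N$ is classical; see [8] and [2]. Morse inequalities appear in [6], where they bound the number of critical points from below. To my knowledge, using quadratic models as a comparison family in place of the determinant calculation is new.

## 2. Standard facts

Throughout, $n=N-1$. The positive constants $C,c$ depend only on $\xi,h,\varepsilon$ and may change from line to line. We write $\mathrm{GOE}_m$ for the law of a symmetric $m\times m$ matrix whose entries on and above the diagonal are independent centered Gaussians of variance $b(1+\delta_{ij})/N$.

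To each $\sigma\in S$ attach the data
$$\gamma=u\cdot\sigma,\qquad y=f(\sigma),\qquad r=\sigma\cdot\nabla f(\sigma),\qquad W=\nabla^2f(\sigma)\big|_{\sigma^\perp}.$$
Here $W$ is the compression of the Euclidean Hessian to the tangent space, so
$$\nabla^2_{\rm sp}f(\sigma)=W-rI .$$
All functions and events involving $W$ will depend only on its eigenvalues.

We use three textbook results.

**Kac–Rice formula** [9, Theorems 6.2 and 6.4, Proposition 6.5, applied in charts]. The field $f$ is smooth and Gaussian, and $\nabla_{\rm sp}f(\sigma)$ has a nondegenerate density $p_\sigma$. Hence almost surely all its critical points are nondegenerate, and for Borel $\psi\ge0$,
$$\mathbb E\sum_{\sigma\text{ critical}}\psi(\gamma,y,r,W)=\int_S p_\sigma(0)\,\mathbb E\big[|\det(W-rI)|\,\psi(\gamma,y,r,W)\,\big|\,\nabla_{\rm sp}f(\sigma)=0\big]\,d\sigma .$$
The case of bounded continuous $\psi$ implies the Borel case, since both sides define finite measures.

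**Edge of the GOE.** Let $M\sim\mathrm{GOE}_N$, with second largest eigenvalue $\lambda_2(M)$. Then
$$\mathbb P\big(\lambda_2(M)<2\sqrt b-\varepsilon\ \text{ or }\ \|M\|>2\sqrt b+\varepsilon\big)\le Ce^{-cN}.\tag{1}$$
Indeed, both quantities tend to $2\sqrt b$ in probability [10, Theorems 2.1.1 and 2.1.22]. Both are $\sqrt{2b/N}$-Lipschitz functions of independent standard Gaussians, so Gaussian concentration gives (1).

**Morse inequality** [11, §5]. Consider a smooth function on a connected closed manifold whose critical points are all nondegenerate. If $m_k$ of them have index $k$, then $m_0\le1+m_1$.

Call a critical point a *saddle* if its Hessian has eigenvalues of both signs. Since $n\ge2$, points of index $1$ or $n-1$ are saddles. Applying the inequality to $f$ and $-f$ gives, almost surely,
$$2\le\mathcal N\le2+3\,\#\{\text{saddles}\}.\tag{2}$$

### The Kac–Rice formula for our model

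Put $g=H_N/N$ and choose coordinates with $\sigma=e_N$. Then
$$N\,\mathbb E[\partial_ig(\sigma)g(\sigma')]=\xi'(\sigma'_N)\sigma'_i,\qquad N\,\mathbb E[\partial_{ij}g(\sigma)g(\sigma')]=\xi''(\sigma'_N)\sigma'_i\sigma'_j .$$
Differentiating in $\sigma'$ at $e_N$ shows that the following three objects are independent, with the stated laws:
$$\nabla_{\rm sp}g(\sigma)\sim \mathsf N\Big(0,\frac aNI_n\Big),\qquad W\sim\mathrm{GOE}_n,$$
$$(Y,X):=\big(g(\sigma),\partial_Ng(\sigma)\big)\sim \mathsf N\left(0,\frac1N\begin{pmatrix}\xi(1)&a\\a&a+b\end{pmatrix}\right).$$

The external field shifts the spherical gradient by a vector of squared length $h^2(1-\gamma^2)$. For uniform $\sigma\in S$, the overlap $\gamma$ has density $\kappa_N(1-\gamma^2)^{(N-3)/2}$, where
$$\frac12\le\kappa_N=\frac{\Gamma(N/2)}{\sqrt\pi\,\Gamma((N-1)/2)}\le\sqrt{\frac N{2\pi}}.$$
With $|S|$ the area of the sphere, define
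$$Z_s=|S|\Big(\frac N{2\pi s}\Big)^{n/2},\qquad w(\gamma)=\kappa_N(1-\gamma^2)^{(N-3)/2}e^{-Nh^2(1-\gamma^2)/(2a)}.$$
The Kac–Rice formula becomes
$$\mathbb E\sum_{\sigma\text{ critical}}\psi(\gamma,y,r,W)=Z_a\int_{-1}^1w(\gamma)\,\mathbb E\big[|\det(W-rI)|\,\psi(\gamma,y,r,W)\big]\,d\gamma,\tag{3}$$
where on the right $y=Y+h\gamma$ and $r=X+h\gamma$.

## 3. Proof of Theorem 1

For $s>0$, define a measure on pairs $(r,W)$ by
$$\mu_s(B)=Z_s\,\mathbb E\big[|\det(W-RI)|\,\mathbf 1_B(R,W)\big],\tag{4}$$
where $R\sim \mathsf N(0,(s+b)/N)$ and $W\sim\mathrm{GOE}_n$ are independent.

Given $\varepsilon>0$, call $W$ *typical* if $\lambda_{\max}(W)\ge2\sqrt b-\varepsilon$ and $\|W\|\le2\sqrt b+\varepsilon$.

**Lemma 2 (quadratic models).** *For every $s\ge b$, the total mass of $\mu_s$ is at most $2N$, and*
$$\mu_s(W\text{ is not typical})\le Ce^{-cN}.$$

*Proof.* Take independent $M\sim\mathrm{GOE}_N$ and $v\sim \mathsf N(0,\frac{s-b}NI_N)$, and let
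$$q(\sigma)=\tfrac12\,\sigma\cdot M\sigma+v\cdot\sigma .$$
This is our model with $h=0$ and mixture $\xi_s(x)=(s-b)x+bx^2/2$. We have $\xi_s'(1)=s$ and $\xi_s''(1)=b$. When $h=0$, the weight $w$ integrates to $1$. So (3), applied to $q$, gives
$$\mu_s(B)=\mathbb E\,\#\{\text{critical points of }q\text{ with }(r,W)\in B\}.$$

In an eigenbasis of $M$, a critical point satisfies $(r-\lambda_i)\sigma_i=v_i$ for all $i$. If $s>b$, then almost surely every $v_i$ is nonzero. Hence $r$ is not an eigenvalue, $r$ determines $\sigma$, and
$$\sum_{i=1}^N\frac{v_i^2}{(r-\lambda_i)^2}=1 .$$
Clearing denominators gives a polynomial equation of degree $2N$, so there are at most $2N$ critical points. If $s=b$, then $v=0$, and the critical points are the $2N$ unit eigenvectors of $M$, whose spectrum is almost surely simple.

At every $\sigma$, the matrix $W$ of $q$ is the compression of $M$ to a hyperplane. By Cauchy interlacing,
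$$\lambda_2(M)\le\lambda_{\max}(W)\le\|W\|\le\|M\| .$$
So $\mu_s(W\text{ is not typical})$ is at most $2N$ times the probability in (1). ∎

**Lemma 3 (the radial derivative).** *If $A>b$ and $0<\varepsilon<r_*$, then*
$$\mu_A\big(\,\big||r|-r_*\big|>\varepsilon\,\big)\le Ce^{-cN}.$$

*Proof.* Let $s\ge b$. The determinant in (4) cancels in the density of $\mu_A$ with respect to $\mu_s$:
$$\frac{d\mu_A}{d\mu_s}=\sqrt{\frac{A(s+b)}{s(A+b)}}\;e^{N\Delta(s,r)/2}\le\sqrt2\,e^{N\Delta(s,r)/2},$$
where
$$\Delta(s,r)=\log\frac sA+r^2\Big(\frac1{s+b}-\frac1{A+b}\Big).$$
Note that
$$\Delta(A,r)=0,\qquad\partial_s\Delta(A,r)=\frac{r_*^2-r^2}{(A+b)^2}.$$

The derivative is negative at $r=r_*+\varepsilon$, so we can fix $s>A$ with $\Delta(s,r_*+\varepsilon)<0$. For this $s$, the function $\Delta(s,r)$ decreases in $|r|$. By Lemma 2,
$$\mu_A(|r|>r_*+\varepsilon)\le2\sqrt2\,N\,e^{N\Delta(s,r_*+\varepsilon)/2}.$$

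The derivative is positive at $r=r_*-\varepsilon$, so we can fix $s\in(b,A)$ with $\Delta(s,r_*-\varepsilon)<0$. This choice uses the strict inequality $A>b$. Now $\Delta(s,r)$ increases in $|r|$, and
$$\mu_A(|r|<r_*-\varepsilon)\le2\sqrt2\,N\,e^{N\Delta(s,r_*-\varepsilon)/2}.$$
Both bounds are exponentially small. ∎

We now return to $f$. At each point of $S$, put
$$U=\gamma-\frac h{A+b}\,r,\qquad V=y-\frac A{A+b}\,r .$$

**Lemma 4 (comparison).** *Let $K=e^{3/2}A/a$. There is a centered, possibly degenerate, Gaussian law $\nu$ on $\mathbb R^2$, with both variances at most $C/N$, such that for all Borel sets $B,B'$,*
$$\mathbb E\,\#\{\text{critical points of }f\text{ with }(r,W)\in B,\ (U,V)\in B'\}\le K\,\mu_A(B)\,\nu(B').$$

*Proof.* For $|\gamma|<1$, let $t=A(1-\gamma^2)/a$, so that $t-1=h^2(1-\gamma^2)/a-\gamma^2$. Since $0<t\le e^{t-1}$,
$$\frac{Z_a}{Z_A}(1-\gamma^2)^{(N-3)/2}=\frac Aa\,t^{(N-3)/2}\le\frac Aa\,e^{(N-3)(t-1)/2}\le K e^{N(t-1)/2}.$$
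Multiplying by $\kappa_Ne^{-Nh^2(1-\gamma^2)/(2a)}$ gives
$$Z_a\,w(\gamma)\le K\,Z_A\sqrt{\frac N{2\pi}}\;e^{-N\gamma^2/2}.$$
Insert this in (3) and extend the integral to all $\gamma\in\mathbb R$. The expected count is then at most
$$K\,Z_A\,\mathbb E\big[|\det(W-rI)|\,\mathbf 1_B(r,W)\,\mathbf 1_{B'}(U,V)\big],\tag{5}$$
where now $\gamma\sim \mathsf N(0,1/N)$ is independent of $(X,Y,W)$, and still $r=X+h\gamma$ and $y=Y+h\gamma$.

In (5), the vector $(\gamma,y,r)$ is centered Gaussian and independent of $W$, with
$$\operatorname{Var}r=\frac{A+b}N,\qquad\operatorname{Cov}(\gamma,r)=\frac hN,\qquad\operatorname{Cov}(y,r)=\frac AN .$$
Thus $U$ and $V$ are the residuals of $\gamma$ and $y$ after regression on $r$. The pair $(U,V)$ is therefore independent of $(r,W)$, and
$$\operatorname{Var}U\le\operatorname{Var}\gamma=\frac1N,\qquad\operatorname{Var}V\le\operatorname{Var}y=\frac{\xi(1)+h^2}N .$$
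With $\nu$ the law of $(U,V)$, expression (5) equals $K\mu_A(B)\nu(B')$. ∎

**Proof of Theorem 1.** Since $A>b$,
$$r_*-2\sqrt b=\frac{(\sqrt A-\sqrt b)^2}{\sqrt A}>0 .$$
We may assume $2\varepsilon<r_*-2\sqrt b$. Call a critical point of $f$ *good* if
$$\big||r|-r_*\big|\le\varepsilon,\qquad W\text{ is typical},\qquad |U|\le\varepsilon,\qquad|V|\le\varepsilon,$$
and *bad* otherwise. By Lemmas 2–4 and the Gaussian tail bound for $\nu$,
$$\mathbb E\,\#\{\text{bad points}\}\le K\Big[\mu_A\big(\big||r|-r_*\big|>\varepsilon\big)+\mu_A(W\text{ not typical})+2N\,\nu\big(\mathbb R^2\setminus[-\varepsilon,\varepsilon]^2\big)\Big]\le Ce^{-cN}.$$

At a good point,
$$|r|\ge r_*-\varepsilon>2\sqrt b+\varepsilon\ge\|W\| .$$
So the Hessian $W-rI$ is negative definite if $r>0$ and positive definite if $r<0$. In particular, every saddle is bad, and (2) gives $2\le\mathbb E\mathcal N\le2+Ce^{-cN}$.

By Markov's inequality, with probability at least $1-Ce^{-cN}$ there is no bad point. On this event $\mathcal N=2$ by (2), so the only critical points are the global maximum and the global minimum.

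On the same event, the maximum $\sigma^*$ is good. Its Hessian cannot be positive definite, so $r>0$ there, and hence $|r-r_*|\le\varepsilon$. Since $r_*/(A+b)=1/\sqrt A$, at $\sigma^*$ we have
$$|y-\sqrt A|=\Big|V+\frac{A(r-r_*)}{A+b}\Big|\le2\varepsilon,$$
$$\Big|\gamma-\frac h{\sqrt A}\Big|=\Big|U+\frac{h(r-r_*)}{A+b}\Big|\le\Big(1+\frac h{A+b}\Big)\varepsilon,$$
$$\big|\lambda_{\max}(W-rI)-(2\sqrt b-r_*)\big|\le2\varepsilon .$$
Rescaling $\varepsilon$ completes the proof. ∎

**Remark.** Lemmas 2 and 4 also give the explicit bound $\mathbb E\mathcal N\le2KN\le9(A/a)N$ for every $N\ge3$ whenever $A\ge b$. This includes the threshold $A=b$, where [1] gives $e^{o(N)}$.

## 4. Complement: below the threshold

This section is not needed for Theorem 1. It recovers Theorem 1.2(ii) of [1] by comparison with the quadratic model $s=b$. That comparison amounts to the known identity between the expected determinant and the GOE density [3, 7].

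**Proposition 5.** *Suppose $h^2\le b-a$. Then*
$$\lim_{N\to\infty}\frac1N\log\mathbb E\mathcal N=\begin{cases}\dfrac12\log\dfrac ba-\dfrac{h^2}{2a},&\text{if }h^2\le\dfrac{a(b-a)}b,\\[3mm]\dfrac12(\theta-1-\log\theta),\ \text{ where }\theta=\dfrac{h^2}{b-a},&\text{otherwise.}\end{cases}$$

*Proof.* By the proof of Lemma 2, the $r$-marginal of $\mu_b$ is $m=2\,\mathbb E\sum_i\delta_{\lambda_i(M)}$, which has mass $2N$. If $a=b$, then $h=0$ and $\mathbb E\mathcal N=2N$, which gives the claim. So assume $a<b$. Comparing (3) with (4) gives
$$\mathbb E\mathcal N=\kappa_N\sqrt{\frac{2a}{a+b}}\int_{\mathbb R}\int_{-1}^1(1-\gamma^2)^{-3/2}e^{NF(\gamma,r)/2}\,d\gamma\,m(dr),\tag{6}$$
where
$$F(\gamma,r)=\log\frac{b(1-\gamma^2)}a-\frac{h^2(1-\gamma^2)}a-\frac{(r-h\gamma)^2}{a+b}+\frac{r^2}{2b}.$$
This is a concave quadratic in $r$. It is maximal at $r=2bh\gamma/(b-a)$, where it equals
$$\log\frac ba-\frac{h^2}a+\log(1-\gamma^2)+L\gamma^2,\qquad L=\frac{bh^2}{a(b-a)}.\tag{7}$$

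If $L\le1$, then $F$ is maximal at $(\gamma_0,r_0)=(0,0)$. If $L>1$, it is maximal at a point with $\gamma_0^2=1-1/L$ and
$$r_0^2=\frac{4b\,(bh^2-a(b-a))}{(b-a)^2}\le4b,$$
where the inequality uses $h^2\le b-a$. In both cases, substituting in (7) shows that $\frac12\max F$ is the claimed limit.

By (7), the function $(1-\gamma^2)^{-3/2}e^{3F/2}$ is bounded. So (6) is at most $CN^{3/2}e^{(N-3)\max F/2}$, which gives the upper bound.

For the lower bound, note that $F$ is continuous at $(\gamma_0,r_0)$ and $|r_0|\le2\sqrt b$. By the semicircle law [10, Theorem 2.1.1], every fixed neighborhood of $r_0$ has $m$-mass at least $1$ for large $N$. Restricting (6) to arbitrarily small fixed neighborhoods of $(\gamma_0,r_0)$ gives the matching lower bound. ∎
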